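\documentclass[prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Ncr}{N_{cr}}
\newcommand{\Cum}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{Exact scaling function of one-dimensional off-diagonal disorder
near the band center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distribution of the Lyapunov exponent of a random hopping chain is
determined through the whole cross-over from chiral to standard symmetry
near the band center. Let $\sigma^2$ be the variance of the logarithm of
the hopping, and let $\Gamma=\ln(\sigma^2/E)$. We prove that, for a chain
of length $N$ and transmission $T$, the variable $-\ln T/2\Gamma$ is
asymptotically distributed as the local time of Brownian motion on a
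circle, taken at time $s=N\sigma^2/\Gamma^2$. The hoppings are independent
and identically distributed, and only $\sigma^2<\infty$ is required. In
the localized region, single parameter scaling is violated according to
the universal law $1/\tau\simeq6\kappa/\pi$. Here $\tau$ is the ratio of
the variance of $-\frac12\ln T$ to its mean, and $\kappa$ is the ratio of
the localization length to the length $\ell_s$ set by the integrated
density of states. Under an exponential moment condition, all higher
cumulants are obtained as well. The scaling variable is
$s\simeq2N/\pi\ell_s$, which proves that $\ell_s$ is the cross-over length.
\end{abstract}

\maketitle

\section{Introduction}

Transport through a disordered chain of length $N$ is usually described
by the finite-size Lyapunov exponent
\begin{equation}
\gamma(N)=\frac{X}{N},\qquad X=-\frac12\ln T ,
\end{equation}
where $T$ is the transmission coefficient. For long chains $\gamma(N)$
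approaches a constant $\gamma_0=1/\lambda$, with $\lambda$ the
localization length. The hypothesis of single parameter scaling (SPS)
\cite{abrahams,anderson} ties the variance $\sigma_\gamma^2$ of
$\gamma(N)$ to this constant, by requiring that
\begin{equation}
\tau=\frac{N\sigma_\gamma^2}{\gamma_0}
\end{equation}
be equal to one. Deych and coworkers \cite{deych,deych2} argued that SPS
fails when $\kappa=\lambda/\ell_s$ is small. Near the band center their
length is
\begin{equation}
\ell_s=\frac{1}{\sin\pi\mathcal N(E)}, \label{ells}
\end{equation}
where $\mathcal N(E)$ is the number of states per site between $0$ and $E$.

Purely off-diagonal disorder is a severe test of these ideas. At $E=0$
the chiral symmetry makes $X$ half-Gaussian, with variance
$(1-2/\pi)N\sigma^2$, where $\sigma^2$ is the variance of the logarithm of
the hopping \cite{steiner,cheraghchi}. As $E\to0$, one has
$\mathcal N\simeq\sigma^2/(2\ln^2E)$ and $\gamma_0\simeq\sigma^2/|\ln E|$
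\cite{dyson,eggarter}. The first law was proved by Kotowski and Vir\'ag
\cite{kv}. The second was proved, with an error bound, by De Moor, Sadel
and Schulz-Baldes for bounded disorder \cite{dss}.

Much less is known about fluctuations at $E\neq0$. Cheraghchi
\cite{cheraghchi} found numerically that $1/\tau$ is a function of
$\kappa$, fitted it by $1.64\,\kappa^{0.815}$ at small $\kappa$, and
proposed that $\ell_s$ is the length of the cross-over from chiral to
standard symmetry. For the white-noise Dirac model, Ramola and Texier
\cite{rt} obtained $N\sigma_\gamma^2\to\sigma^2/3$ within a free diffusion
approximation. Fluctuations in such continuum models were studied further
in Refs.~\cite{cgg,texier}. For the cross-over itself, Ryu, Mudry and
Furusaki \cite{ryu} derived a Fokker--Planck equation at weak disorder.
Their approximate solution reproduces the first cumulant but not the
higher ones. Kasturirangan, Kamenev and Burnell \cite{kkb} observed
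numerically that the shape of the distribution is controlled by a variable
of the form $N\sigma^2/\ln^2E$. They also found the value $1/3$, and they
fitted the distribution by a Nakagami law.

In this paper the cross-over distribution is found exactly. We prove that
it holds for every distribution of hoppings with $\sigma^2<\infty$, weak
or strong. We also prove that the limits $N\to\infty$ and $E\to0$ can be
taken at any relative rate, and so obtain the variance and, under an
exponential moment condition, all cumulants in the localized region. To
our knowledge, neither the distribution nor the full set of cumulants was
known, even for white noise, and the value $1/3$ had not been derived for
the lattice model at finite disorder strength.

The method reduces $X$ to the ground-state energy of a random field Ising
chain. The description of that chain by extrema of a random walk and by
reflected Brownian motion is known \cite{fisher,cgh,collin}, and a related
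picture has been used for the lowest eigenstates of the hopping model
\cite{markovic}. The Brownian functional that we meet is Dunlap's
regularized total variation \cite{dunlap}. Its close relative, the
truncated variation \cite{lm}, was represented through reflected Brownian
motion by Mi{\l}o\'s \cite{milos}, with the same Laplace exponent as
below. The new steps are the control of cancellations, which occur at real
energy and are absent in the Ising chain, and estimates that are uniform
in the length.

Section \ref{model} defines the model and states the results. Section
\ref{cross} derives the cross-over distribution, and Sec.~\ref{loc} treats
the localized region. The violation of SPS and the meaning of $\ell_s$ are
the subject of Sec.~\ref{sps}, and Sec.~\ref{concl} concludes.

\section{Model and Scaling Law of Lyapunov Exponent}\label{model}

\subsection{Transfer matrix}

We study the equation
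\begin{equation}
t_{n+1}\psi_{n+1}+t_n\psi_{n-1}=E\psi_n ,
\end{equation}
with $t_n=e^{\sigma\eta_n}$ for $1\le n\le N$ and $t_n=1$ in the leads.
The $\eta_n$ are independent copies of a fixed random variable $\eta$ with
$\av{\eta}=0$ and $\av{\eta^2}=1$. By chiral symmetry we may take $E>0$.
The vector $(t_{n+1}\psi_{n+1},\psi_n)$ is propagated by
\begin{equation}
P_n=\begin{pmatrix}E/t_n&-t_n\\ 1/t_n&0\end{pmatrix},\qquad
G_N=P_N\cdots P_1 .
\end{equation}
These matrices have unit determinant, so each has the same norm as its
inverse. Put $E=2\cos\phi$ and
$W=\left(\begin{smallmatrix}\sin\phi&\cos\phi\\0&1\end{smallmatrix}\right)$.
The plane waves of the leads are $W(\pm i,1)^T$. In terms of
$\tilde G_N=W^{-1}G_NW$ and the Hilbert--Schmidt norm, one therefore has
\begin{equation}
T=\frac{4}{2+\|\tilde G_N\|_{HS}^2},\qquad
X=\ln\cosh\ln\|\tilde G_N\| . \label{landauer}
\end{equation}
Since $W$ tends to the identity as $E\to0$, the difference
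$X-\ln\|G_N\|$ is bounded by a constant.

\subsection{Scaling law}

Define
\begin{equation}
\Gamma=\ln\frac{\sigma^2}{E},\qquad \Ncr=\frac{\Gamma^2}{\sigma^2},\qquad
s=\frac{N}{\Ncr}.
\end{equation}
By the \emph{Dyson limit} we mean any sequence of pairs $(E,\sigma)$ along
which $\Gamma\to\infty$ and $\Ncr\to\infty$. This includes $E\to0$ at any
fixed $\sigma$, and also weak disorder with $E/\sigma^2\to0$. We write
$a\simeq b$ when $a/b\to1$.

Let $L_s$ be the local time (occupation density) at the starting point, up
to time $s$, of standard Brownian motion on a circle of unit length. Its
law is given by
\begin{equation}
\int_0^\infty e^{-ps}\Prob(L_s>x)\,ds=\frac{e^{-xh(p)}}{p},\qquad
h(p)=\sqrt{2p}\,\tanh\sqrt{p/2}. \label{law}
\end{equation}
The function $h$ increases from $-\infty$ to $\infty$ on $p>-\pi^2/2$. We
denote its inverse by $\Lambda(q)=\sum_{n\ge1}\Lambda_nq^n/n!$, so that
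\begin{equation}
\Lambda_1=1,\qquad\Lambda_2=\frac13,\qquad\Lambda_3=\frac2{15},\qquad
\Lambda_4=\frac{16}{315},\quad\dots \label{numbers}
\end{equation}
Below, $\Cum_n$ is the $n$th cumulant, and a hat marks a variable that has
been centered and divided by its standard deviation. We prove three
statements about the Dyson limit.

\medskip\noindent\textbf{(A)} \emph{Let $N\to\infty$ and
$N\sigma^2\to\infty$, with no other relation between $N$ and $E$. Then,
for every bounded continuous $F$,}
\begin{equation}
\av{X}\simeq\Gamma\av{L_s},\qquad \Var X\simeq\Gamma^2\Var L_s,\qquad
\av{F(\hat X)}-\av{F(\hat L_s)}\to0 . \label{A}
\end{equation}
\emph{In particular, $X/\Gamma$ converges in law to $L_s$ at fixed $s$.}

\medskip\noindent\textbf{(B)} \emph{Suppose that
$\av{e^{\delta|\eta|}}<\infty$ for some $\delta>0$, and let $s\to\infty$
at any rate. Then, for every real $q$ and every $n\ge1$,}
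\begin{equation}
\frac1s\ln\av{e^{qX/\Gamma}}\to\Lambda(q),\qquad
\Cum_n[X]\simeq\Lambda_n\,N\sigma^2\,\Gamma^{n-2}. \label{B}
\end{equation}

\medskip\noindent\textbf{(C)} \emph{Without the extra moment condition,}
\begin{equation}
\ell_s\simeq\frac2\pi\Ncr,\qquad\text{\emph{and, if $s\to\infty$,}}\qquad
\frac1\tau\simeq\frac3\Gamma\simeq\frac6\pi\,\kappa . \label{C}
\end{equation}

\medskip
Because $s$ may diverge arbitrarily fast, these statements cover the case
where $N\to\infty$ is taken first. By passing to subsequences, it is
enough to prove (A) when $s$ tends to a positive constant, to zero, or to
infinity.

\subsection{Moments of the limiting distribution}\label{moments}

We first collect some properties of $L_s$, a classical object
\cite{bolthausen}. The return density on the circle is
$\vartheta(u)=\sum_{j\in\mathbb Z}e^{-2\pi^2j^2u}$, and its Laplace
transform is $1/h(p)$. Kac's moment formula reads
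\begin{equation}
\av{L_s^n}=n!\int_0^s\vartheta^{*n}(u)\,du,\qquad\text{so that}\qquad
\int_0^\infty e^{-ps}\av{L_s^n}\,ds=\frac{n!}{p\,h(p)^n}, \label{kac}
\end{equation}
where $*$ is convolution. Thus, at an independent exponential time of rate
$p$, the local time is exponential with rate $h(p)$. This is
Eq.~(\ref{law}). It also shows that $L_s$ has all exponential moments.
Inversion for $n=1,2$ gives
\begin{align}
\av{L_s}&=s+\frac16-\sum_{j\ge1}\frac{e^{-2\pi^2j^2s}}{\pi^2j^2},
\label{m1}\\
\av{L_s^2}&=s^2+\frac{2s}3+\frac1{30}
-\sum_{j\ge1}\Big(\frac{4s}{\pi^2j^2}+\frac3{\pi^4j^4}\Big)e^{-2\pi^2j^2s}.
\label{m2}
\end{align}

For small $u$ one has $\vartheta(u)\simeq(2\pi u)^{-1/2}$. Hence, as
$s\to0$, all moments of $L_s/\sqrt s$ tend to those of the modulus of a
standard Gaussian variable.

For large $s$ we use that $e^u(\vartheta(u)-1)$ is integrable. Up to
$O(e^{-s})$, the moment $\av{L_s^n}$ is then the polynomial in $s$ given
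by the residue of $n!\,e^{ps}/(ph^n)$ at $p=0$. For small $q$, the
exponential generating function of these polynomials is
\[
\oint\frac{dp}{2\pi i}\,\frac{e^{ps}h(p)}{p\,[h(p)-q]}
=\frac{q\Lambda'(q)}{\Lambda(q)}\,e^{s\Lambda(q)} .
\]
Taking the logarithm, we find
\begin{equation}
\Cum_n[L_s]=\Lambda_ns+O(1). \label{cumL}
\end{equation}
In particular, $\hat L_s$ becomes Gaussian as $s\to\infty$.

\section{Distribution Function of Lyapunov Exponent in the Cross-over}
\label{cross}

\subsection{Reduction to a variational problem}

Label the two vector components by $a=+$ and $a=-$. An element of $G_N$ is
a sum over sequences $a_0,\dots,a_N$. Step $n$ has the weight
$t_n^{-a_{n-1}}$, multiplied by $E$, $1$, $-1$ or $0$ for the transitions
$+\to+$, $+\to-$, $-\to+$ and $-\to-$, respectively. Introduce
\[
\omega_n=(-1)^na_n,\qquad x_n=(-1)^n\ln t_n,\qquad S_n=x_1+\dots+x_n .
\]
Then $t_n^{-a_{n-1}}=e^{\omega_{n-1}x_n}$. Each flip of the spin $\omega$
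costs a factor $E$, and a flip at $n$ is allowed only if
$\omega_n=(-1)^n$.

Consider a sequence with $k$ flips. The numbers of transitions $-\to+$ and
$+\to-$ have sum $N-k$ and difference $(a_N-a_0)/2$. All sequences with
the same end points and the same $k$ therefore carry the same sign. The
element of $G_N$ with $\omega_0=\alpha$ and $\omega_N=\beta$ is
\begin{equation}
g_{\beta\alpha}=\sum_{k:\,(-1)^k=\alpha\beta}\pm E^kZ_k^\alpha,\qquad
Z_k^\alpha=\sum_{1\le n_1<\dots<n_k\le N}
\exp\Big[\alpha\sum_{i=0}^k(-1)^i(S_{n_{i+1}}-S_{n_i})\Big].
\label{expansion}
\end{equation}
Here $n_0=0$, $n_{k+1}=N$, and the sum is restricted by
$(-1)^{n_i}=\alpha(-1)^i$ for $1\le i\le k$.

For a function $f$ on $[0,s]$, define
\begin{equation}
V_k^\alpha(f)=\sup_{0=u_0\le u_1\le\dots\le u_{k+1}=s}
\alpha\sum_{i=0}^k(-1)^i[f(u_{i+1})-f(u_i)],\qquad
\Phi_{\beta\alpha}(f)=\sup_{k:\,(-1)^k=\alpha\beta}[V_k^\alpha(f)-k],
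\end{equation}
and let $\Phi=\max_{\alpha,\beta}\Phi_{\beta\alpha}$. A flip inserted at
an end of the interval changes one index at unit cost. Hence
\begin{equation}
\Phi-2\le\Phi_{\beta\alpha}\le\Phi . \label{within2}
\end{equation}
If $\bar f$ has total variation $\mathrm{TV}(\bar f)$ and
$\sup|f-\bar f|\le1/4$, then
\begin{equation}
V_k^\alpha(f)\le\mathrm{TV}(\bar f)+(k+1)/2 . \label{tv}
\end{equation}

We now take the Dyson limit with $N/\Ncr\to s\in(0,\infty)$, and put
$f_N(u)=S_{\lfloor uN/s\rfloor}/\Gamma$. The basic fact is deterministic.

\medskip\noindent
\emph{Suppose that $f_N$ converges uniformly to a continuous $f$, and that
for each $\alpha$ the numbers $V_k^\alpha(f)-k$, $k\ge0$, are distinct.
Then}
\begin{equation}
\Gamma^{-1}\ln|g_{\beta\alpha}|\to\Phi_{\beta\alpha}(f). \label{tropical}
\end{equation}

To prove this, note that $EN\simeq s\Gamma^2e^{-\Gamma}$ and that
\begin{equation}
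Z_k^\alpha\le\frac{N^k}{k!}\,e^{\Gamma V_k^\alpha(f_N)}. \label{Zup}
\end{equation}
Fix $k$ and $\epsilon>0$. By continuity, the alternating sum for $f$
exceeds $V_k^\alpha(f)-\epsilon$ on an open box of points
$(u_1,\dots,u_k)$. This box contains at least $cN^k$ allowed
configurations, with $c>0$. Together with Eq.~(\ref{Zup}), this gives
\[
\Gamma^{-1}\ln(E^kZ_k^\alpha)\to V_k^\alpha(f)-k .
\]
Next, apply Eq.~(\ref{tv}) to $f_N$, with a fixed piecewise linear
$\bar f$ within $1/8$ of $f$. Far enough along the sequence,
$E^kZ_k^\alpha\le e^{\Gamma(C-k/3)}$ for all $k$, with a constant $C$. So
only finitely many terms of Eq.~(\ref{expansion}) compete, and their
exponential rates are distinct. One term dominates the sum of all the
others, whatever the signs are. This proves Eq.~(\ref{tropical}).

In the random chain, $f_N$ converges in law to a standard Brownian motion
$B$ by Donsker's theorem. By Skorokhod's representation, we may assume that
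the convergence is uniform and almost sure. Call $s$ \emph{regular} if $B$
satisfies the distinctness condition with probability one. By scaling, the
difference $V_k^\alpha-V_l^\alpha$ on $[0,s]$ has the law of $\sqrt s$
times the same difference on $[0,1]$. A tie of positive probability
requires the latter to have an atom at $(k-l)/\sqrt s$. A random variable
has at most countably many atoms, so all but countably many $s$ are
regular. For regular $s$, Eq.~(\ref{tropical}) holds in law with $f=B$,
jointly for the four elements. In particular, $X/\Gamma\to\Phi(B)$ in law.

\subsection{Solution of the variational problem}

The following calculation adapts the link with reflected Brownian motion
\cite{milos} to our boundary conditions. Let
$Y_u=y+B_u+K_u^--K_u^+$ be Brownian motion reflected in
$[-\frac12,\frac12]$. The continuous nondecreasing processes $K^\pm$ grow
only when $Y=\pm\frac12$, and we put $K=K^++K^-$. Take a spin path
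$\omega(u)$ from $\alpha$ to $\beta$ with flips at $u_1,\dots,u_k$.
Summation by parts gives
\[
\int_0^s\omega\,dB-k+\alpha y=\beta Y_s
+\sum_{i=1}^k\big[2\alpha(-1)^{i-1}Y_{u_i}-1\big]
+\int_0^s\omega\,(dK^+-dK^-)\le\beta Y_s+K_s .
\]
Let $\omega(u)$ be the sign of the next wall that $Y$ visits in $[u,s]$,
and $\beta$ if there is none. This path has finitely many flips. Each flip
occurs on the wall whose sign the spin had before it, and $\omega=\pm1$
where $K^\pm$ grows. The path therefore gives equality, and
\begin{equation}
\max_\alpha[\Phi_{\beta\alpha}(B)+\alpha y]=\beta Y_s+K_s . \label{skor}
\end{equation}

For $y=0$ we obtain $\Phi(B)=|Y_s|+K_s$. To find its law, take $q<0$ and
$r=\sqrt{2p}>|q|$, and set
\[
w(z)=\frac{2}{r^2-q^2}\Big[e^{q|z|}-\frac qr\sinh r|z|
+\frac{q(r^2-qh)}{r^2(h-q)}\cosh rz\Big],\qquad h=h(p).
\]
This function is twice continuously differentiable. It satisfies
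$\frac12w''-pw=-e^{q|z|}$ and $w'(\pm\frac12)=\pm qw(\pm\frac12)$. It\^o's
formula for $e^{-pu+qK_u}w(Y_u)$ then gives
\[
\int_0^\infty e^{-ps}\av{e^{q(|Y_s|+K_s)}}\,ds=w(0)=\frac{h}{p\,(h-q)} .
\]
By Eq.~(\ref{law}), $L_s$ has the same double transform. Both processes
are continuous in $s$, so $\Phi(B)$ has the law of $L_s$ for every $s$.

We have shown that $X/\Gamma\to L_s$ in law for regular $s$. For any other
$s$, choose $s'<s$ such that $s'$ and $s-s'$ are regular, and let
$N'=\lfloor s'\Ncr\rfloor$. Then
\[
\big|\ln\|G_N\|-\ln\|G_{N'}\|\big|\le\ln\|G_NG_{N'}^{-1}\| .
\]
The right side, divided by $\Gamma$, tends in law to $L_{s-s'}$. Letting
$s'\to s$ extends the convergence to all $s>0$.

Two further facts will be needed. First, put $y=\frac12$ in
Eq.~(\ref{skor}). Since $\Phi_{\beta+}\ge\Phi_{\beta-}-1$, the maximum is
reached at $\alpha=+$. Hence $\Phi_{++}-\Phi_{-+}=2Y_s$, which has a
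density. Time reversal of $B$ exchanges the two indices, so
\begin{equation}
\Phi_{++}(B)-\Phi_{+-}(B)\ \text{ has no atoms.} \label{noatom}
\end{equation}
Second, for any real $q$, take $r=\sqrt{2\Lambda(q)}$, so that
$r\tanh(r/2)=q$. Then $e^{qK_u-\Lambda(q)u}\cosh rY_u$ is a martingale.
The factor $\cosh rY_u$ stays between two positive constants, because
$r^2>-\pi^2$. It follows that
\begin{equation}
\ln\av{e^{qL_s}}=s\Lambda(q)+O(1), \label{mgfL}
\end{equation}
with an error bound that depends only on $q$.

\subsection{Convergence of moments and the chiral regime}\label{ui}

Fix $b>0$. Let $\Delta$ be a scale with $1\le\Delta\le\Gamma$ and
$m=\Delta^2/\sigma^2\to\infty$. We claim the following.

\medskip\noindent
\emph{The squares of $\Delta^{-1}\ln\|G_N\|$, for $N\le bm$, are uniformly
integrable. If $\eta$ has an exponential moment, then each exponential
moment of $\Delta^{-1}\ln\|G_N\|$ is eventually bounded, uniformly in
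$N\le bm$.}
\medskip

Write $x_n/\Delta=x_n'+x_n''$, where $x_n'$ is
$(x_n/\Delta)\one_{|x_n|\le\Delta}$ minus its mean. Then $|x_n'|\le2$ and
$\Var x_n'\le1/m$. Mark the successive times at which the walk $\sum x_n'$
is more than $1/4$ away from its value at the previous mark. Let $\nu$ be
the number of marks up to $N$, and let $J=\sum_{n\le N}|x_n''|$.

Take for $\bar f$ the walk $\sum x_n'$ frozen between marks, plus the walk
$\sum x_n''$. It stays within $1/4$ of $S_n/\Delta$, and its total
variation is at most $3\nu+J$. Equations (\ref{expansion}), (\ref{tv}) and
(\ref{Zup}), with $\Delta$ in place of $\Gamma$, give
\begin{equation}
0\le\ln\|G_N\|\le\Delta\big(3\nu+J+\tfrac12\big)+ENe^{\Delta/2}+\ln2 .
\label{apriori}
\end{equation}
Here $ENe^{\Delta/2}\le b\Gamma^2e^{-\Gamma/2}\to0$.

By Kolmogorov's inequality, a waiting time between marks is at most
$\epsilon m$ with conditional probability at most $16\epsilon$. The
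exponential Markov inequality for the sum of $n$ waiting times, with
parameter $1/(\epsilon^2m)$, gives
\[
\Prob(\nu\ge n)\le e^{b/\epsilon^2}\big(16\epsilon+e^{-1/\epsilon}\big)^n .
\]
Since $\epsilon$ is arbitrary, every exponential moment of $\nu$ is bounded.

For $J$, put $z_n=m^{-1/2}|\eta_n|\one_{\eta_n^2>m}$, so that
$|x_n''|\le z_n+\av{z_n}$. We have
$N\av{z_n}\le N\av{z_n^2}\le b\av{\eta^2\one_{\eta^2>m}}\to0$, and hence
$\av{J^2}\to0$. If $\eta$ has an exponential moment, then also
$N(\av{e^{az_n}}-1)\to0$ and $\av{e^{aJ}}\to1$ for every $a>0$. The claim
follows.

With $\Delta=\Gamma$, the first two moments of $X/\Gamma$ converge to
those of $L_s$. This proves (A) when $s$ has a finite positive limit.
Under the moment condition of (B), all moments converge.

If $s\to0$, then $\max_{n\le N}|S_n|\le\Gamma/8$ with probability tending
to one. On this event, the terms of Eq.~(\ref{expansion}) with $k\ge1$ add
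up to at most $\sum_{k\ge1}(ENe^{\Gamma/2})^k\to0$. Therefore
$X=|S_N|+O(1)$, and $X/(\Gamma\sqrt s)=X/(\sigma\sqrt N)$ tends to the
half-Gaussian law. The claim with $\Delta=\sigma\sqrt N$ gives convergence
of two moments. The variable $L_s/\sqrt s$ has the same limit, so (A)
holds in this case too.

\section{Fluctuations of Lyapunov Exponent in the Localized Region}
\label{loc}

The case $s\to\infty$ requires a separate argument, because a long chain
contains many places where the terms of Eq.~(\ref{expansion}) do cancel.
In this section we work with $\tilde G_N$ and omit the tilde. Constants do
not depend on $E$, $\sigma$ or the length, and inequalities are meant to
hold far enough along the Dyson limit.

\subsection{Dependence on the initial direction}

Cut the chain into blocks of length $N_b=\lfloor b\Ncr\rfloor$, with $b$
regular. The last block may be shorter. The block matrices
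$A_1,A_2,\dots$ are independent. For a complete block $A$ and a unit
vector $v$, put
\[
\zeta=\Gamma^{-1}\ln\|A\|,\qquad \xi(v)=\Gamma^{-1}\ln|Av| .
\]
Then $|\xi(v)|\le\zeta$, and $\zeta\to L_b$ in law. We first show that
\begin{equation}
\sup_v\Prob\big(\xi(v)<\zeta-3\big)\to0 . \label{block}
\end{equation}

Conjugation by $W$ changes norms by bounded factors, so it suffices to
bound the component $g_{++}v_++g_{+-}v_-$ from below. By
Eqs.~(\ref{tropical}) and (\ref{noatom}),
$\Gamma^{-1}\ln|g_{++}/g_{+-}|$ has a limit law without atoms. Hence the
probability that the moduli of the two terms are within a factor $2$ of
each other tends to zero, uniformly in $v$. Outside this event, the
component is at least $\min_\alpha|g_{+\alpha}|/(2\sqrt2)$ in modulus.
Equations (\ref{within2}) and (\ref{tropical}) now give Eq.~(\ref{block}).

The main estimate extends this to all lengths: \emph{there is a constant
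$C_0$ such that, for every $n$ and every unit vector $v$,}
\begin{equation}
\av{\ln\|G_n\|-\ln|G_nv|}\le C_0\Gamma . \label{defect}
\end{equation}

For the proof, fix a regular $b>7$, so that $\av{L_b}>7$. Let $v_j$ be the
unit vector along the image of $v$ after $j$ blocks. Put
$\xi_j=\Gamma^{-1}\ln|A_jv_{j-1}|$ and $\Xi_j=\xi_1+\dots+\xi_j$. In the
oriented orthonormal frames attached to $v_{j-1}$ and $v_j$, the matrix
$A_j$ is upper triangular. Its diagonal elements are $e^{\pm\Gamma\xi_j}$,
and its corner element is at most $e^{\Gamma\zeta_j}$ in modulus.

Multiply these matrices and divide by the upper diagonal element, which is
$|G_nv|$. The corner element is then at most
$\sum_je^{2\Gamma(\zeta_j-\Xi_{j-1})}$, and the lower diagonal element is
at most the last term of this sum. Thus
\[
\frac{\|G_n\|}{|G_nv|}\le1+2\sum_je^{2\Gamma(\zeta_j-\Xi_{j-1})}
\le5e^{2\Gamma(U_1+U_2)},
\]
where
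\[
U_1=\max_{j\ge1}\Big(\zeta_j-\frac{j-1}2\Big)_+,\qquad
U_2=\max_{j\ge0}\,(j-\Xi_j),
\]
and $U_2$ involves complete blocks only. Since
$\sum_{i\ge0}(\zeta-i/2)_+\le\zeta+\zeta^2$, the mean of $U_1$ is bounded
by the claim of Sec.~\ref{ui}, which also covers the shorter last block.

To bound $U_2$, let $I_j$ be the indicator of $\xi_j<\zeta_j-3$. Using
$\xi_j\ge-\zeta_j$ on that event, we have for any $R>0$
\[
1-\xi_j\le\big(5-\zeta_j+2\zeta_j\one_{\zeta_j>R}\big)+(2RI_j-1).
\]
By uniform integrability, we can fix $R$ so that the first bracket has
mean at most $-1$. These brackets are independent and identically
distributed, with bounded variance. Kingman's inequality \cite{kingman}
states that a random walk with step mean $-a<0$ and step variance $V$ has
mean supremum at most $V/2a$. This bounds their contribution to
$\av{U_2}$. By Eq.~(\ref{block}), the conditional mean of $e^{2RI_j-1}$ is
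eventually at most one. The exponential of the partial sums of the second
brackets is then a supermartingale, so the supremum of those sums has mean
at most one. This proves Eq.~(\ref{defect}).

\subsection{Mean, variance and Gaussian form}

Let $G$ be a fixed invertible matrix, and let $v$ point along the longest
axis of the image of the unit circle under $G$. Then
\begin{equation}
\ln|G_nv|\le\ln\|G_nG\|-\ln\|G\|\le\ln\|G_n\| . \label{sandwich}
\end{equation}
Apply this and Eq.~(\ref{defect}) to consecutive stretches of length $n$,
and recall that $\gamma_0=\lim_N N^{-1}\av{\ln\|G_N\|}$. We obtain, for
all $n$ and $G$,
\begin{equation}
0\le\av{\ln\|G_n\|}-n\gamma_0\le C_0\Gamma,\qquad
\big|\av{\ln\|G_nG\|}-\ln\|G\|-n\gamma_0\big|\le C_0\Gamma . \label{mean}
\end{equation}
From now on $b$ is any large regular number, while $C_0$ stays fixed.
Taking $n=N_b$ gives $N_b\gamma_0/\Gamma=b+O(1)$. Letting $b\to\infty$, we
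find
\begin{equation}
\gamma_0\simeq\frac{\Gamma}{\Ncr}=\frac{\sigma^2}{\Gamma},\qquad
\text{and}\qquad\av X\simeq\Gamma s\quad(s\to\infty). \label{gamma0}
\end{equation}

For the variance we use a martingale with a bounded correction term, in
the spirit of Benoist and Quint \cite{bq}. Let $\chi_j$ be the increment
of $\Gamma^{-1}\ln\|G_n\|$ across block $j$. By Eq.~(\ref{sandwich}), it
lies between $\xi(v)$ and $\zeta$ for that block, with $v$ determined by
the earlier blocks. Let $D_j$ be the change in the conditional mean of
$\Gamma^{-1}\ln\|G_N\|$ when block $j$ is revealed. The $D_j$ are
martingale differences, and their sum is $\Gamma^{-1}\ln\|G_N\|$ minus its
mean. Equation (\ref{mean}) gives
\[
\big|D_j-(\zeta_j-\av{\zeta_j})\big|\le3C_0+(\zeta_j-\chi_j).
\]

For a complete block, Eq.~(\ref{block}) and uniform integrability show
that the right side has conditional root mean square at most $3C_0+4$.
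Also, $\Var\zeta_j\to\Var L_b=b/3+O(1)$. The conditional variance of $D_j$
is therefore $b/3+O(\sqrt b)$, whatever the earlier blocks are, with an
error constant independent of $b$. The last block makes a bounded
contribution at fixed $b$. The conditional variances thus add up to
\[
\frac s3\,\big[1+O(b^{-1/2})+o(1)\big],
\]
with nonrandom error bounds.

At fixed $b$ we have $|D_j|\le3\zeta_j+\text{const}$, so the $D_j^2$ are
uniformly integrable. Hence $D_j/\sqrt s$ satisfies the Lindeberg
condition. By a diagonal argument, we may let $b\to\infty$ so slowly that
this condition is kept and the bracket above tends to one. The martingale
central limit theorem \cite{hall} states that these two properties imply
a standard normal limit for $\sum_jD_j/\sqrt{s/3}$. We conclude that
\begin{equation}
\Var X\simeq\frac{\Gamma^2s}{3}=\frac{N\sigma^2}{3} \label{third}
\end{equation}
and that $\hat X$ is asymptotically Gaussian. In view of
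Eq.~(\ref{cumL}), the proof of (A) is complete.

\subsection{Higher cumulants}

Assume now that $\eta$ has an exponential moment. By Sec.~\ref{ui}, every
exponential moment of $\zeta$ is bounded. The exceptional event in
Eq.~(\ref{block}) is then negligible in exponential averages, and
Eq.~(\ref{mgfL}) gives
\begin{equation}
\ln\av{e^{q\chi_j}\,|\,A_1,\dots,A_{j-1}}=b\Lambda(q)+O(1),\qquad
\ln\av{e^{q\xi(v)}}=b\Lambda(q)+O(1). \label{blockmgf}
\end{equation}
The error bounds depend only on $q$. We multiply over the blocks, noting
that the last one contributes a factor bounded above and below. This gives
$s^{-1}\ln\av{e^{qX/\Gamma}}=\Lambda(q)+O(1/b)+o(1)$, which proves the
first part of (B).

Convergence of generating functions on the real axis does not by itself
imply convergence of cumulants. We also need to show that the chain
forgets its past, which we do by a contraction argument of Le Page's type
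\cite{bl}. Since $\Lambda(-1)<0$, Eq.~(\ref{blockmgf}) allows us to fix
$b$ with $\sup_v\av{e^{-\xi(v)}}\le e^{-2}$. For a product $Q$ of $l$
complete blocks and any unit vector $v$, Markov's inequality then gives
\begin{equation}
\Prob\big(|Qv|<e^{l\Gamma}\big)\le e^{-l}. \label{growth}
\end{equation}

Let $\theta_j$ be the increment of $X/\Gamma$ across block $j$. For $i<j$,
let $\theta_j^{(i)}$ be the same increment for the chain with its first
$i$ blocks removed. By Eq.~(\ref{landauer}), both are at most $\zeta_j$ in
modulus. We claim that for each $n$ there are $C,c>0$ such that
\begin{equation}
\av{|\theta_j-\theta_j^{(i)}|^n}^{1/n}\le Ce^{-c(j-i)}. \label{forget}
\end{equation}

It suffices to consider $l=j-i-1\ge1$. Put $Q=A_{j-1}\cdots A_{i+1}$. Both
increments have the form
\[
e^{2\Gamma\theta}=\frac{\|A_jQG\|_{HS}^2+2}{\|QG\|_{HS}^2+2},
\]
with $G=A_i\cdots A_1$ or with $G$ the identity. Consider the four unit
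vectors $v$ along the columns of these two matrices. Outside an event of
probability $Ce^{-l}$, all four satisfy $|Qv|\ge e^{l\Gamma}$, and in
addition $\|A_j\|\le e^{l\Gamma/4}$.

On the good event, since $\det Q=1$, the four lines spanned by the vectors
$Qv$ lie within an angle $O(e^{-2l\Gamma})$ of a single unit vector
$\bar v$. Also $\|QG\|_{HS}^2\ge2e^{2l\Gamma}$. Using
$|A_j\bar v|\ge1/\|A_j\|$, we find for both choices of $G$
\[
e^{2\Gamma\theta}=|A_j\bar v|^2+O(\|A_j\|^2e^{-2l\Gamma})
=|A_j\bar v|^2\,[1+O(e^{-l\Gamma})].
\]
On the exceptional event we use $|\theta_j-\theta_j^{(i)}|\le2\zeta_j$ and
the Cauchy--Schwarz inequality. This proves Eq.~(\ref{forget}).

The cumulant $\Cum_n[X/\Gamma]$ is the sum of the joint cumulants of
$\theta_{j_1},\dots,\theta_{j_n}$. Let $n\ge2$, and let $d$ be the
difference between the largest and smallest index. If $d>0$, the ordered
indices have a gap of at least $d/(n-1)$ after some index $i$. Replacing
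$\theta_j$ by $\theta_j^{(i)}$ for all $j>i$ splits the variables into two
independent groups, and the joint cumulant becomes zero. By
Eq.~(\ref{forget}) and H\"older's inequality, the original joint cumulant
is at most $Ce^{-cd}$ in modulus, with new constants.

Now divide the chain into pieces of $R$ blocks, and let $X'$ be the sum of
the values of $X$ for the separate pieces. This replaces $\theta_j$ by
$\theta_j^{(i(j))}$, where $i(j)$ is the largest multiple of $R$ below
$j$. The new joint cumulants vanish unless all indices lie in one piece,
so they also obey the bound $Ce^{-cd}$. By Eq.~(\ref{forget}), they differ
from the old ones by at most $Ce^{-cd'}$, where $d'=\min_a[j_a-i(j_a)]$.
The difference is therefore at most $Ce^{-c(d+d')/2}$. Its sum over all
indices is at most a constant, independent of $R$, times the number of
pieces.

The pieces are independent. By Sec.~\ref{ui}, the contribution of each
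complete piece to $\Cum_n[X'/\Gamma]$ tends to
$\Cum_n[L_{Rb}]=\Lambda_nRb+O(1)$, and that of the last piece is bounded
at fixed $R$. There are asymptotically $s/(Rb)$ pieces, so
\[
s^{-1}\Cum_n[X/\Gamma]=\Lambda_n+O(1/R)+o(1).
\]
Letting $R\to\infty$ gives $\Cum_n[X]/(N\sigma^2\Gamma^{n-2})\to\Lambda_n$.
This is the second part of (B), and it fixes the meaning of that formula
should some $\Lambda_n$ vanish.

\section{Violation of Single Parameter Scaling and the Length $\ell_s$}
\label{sps}

To express the results through $\ell_s$, we need Dyson's law in the form
\begin{equation}
\mathcal N(E)\simeq\frac{\sigma^2}{2\Gamma^2}=\frac1{2\Ncr}. \label{idos}
\end{equation}
At fixed $\sigma$ this is the theorem of Ref.~\cite{kv}. A short argument
gives it for the whole Dyson limit.

At the imaginary energy $iE$, conjugation by $\mathrm{diag}(1,-i)$ turns
$P_n$ into $i$ times a matrix with nonnegative elements. The moduli
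$|g_{\beta\alpha}|$ are then given by Eq.~(\ref{expansion}) with all signs
positive, so Eqs.~(\ref{tropical}) and (\ref{apriori}) still apply. For
even lengths, $|g_{++}|$ is supermultiplicative, while the norm is
submultiplicative. Hence the limit
$\gamma_{\rm im}(E)=\lim_nn^{-1}\av{\ln|g_{++}|}$ over even $n$ exists,
and for every even $n$
\[
\av{\ln|g_{++}|}\le n\gamma_{\rm im}\le\av{\ln\|G_n\|}.
\]
Take $n\simeq b\Ncr$ with $b$ regular, and divide by $\Gamma$. Both sides
have limits between $\av{L_b}-2$ and $\av{L_b}$; the bound
$|g_{++}|\ge e^{S_n}$ supplies uniform integrability from below. Letting
$b\to\infty$ gives $\gamma_{\rm im}\simeq\sigma^2/\Gamma$.

For even $n$ we also have $g_{++}=\det(iE-H_n)/(t_1\cdots t_n)$, where
$H_n$ is the Hamiltonian of $n$ isolated sites. Let $\mu$ be the density
of states measure, which is even, so that $2\mathcal N(E)=\mu((-E,E))$.
Passing to the limit $n\to\infty$ in the determinant gives
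\[
\gamma_{\rm im}(E_2)-\gamma_{\rm im}(E_1)
=\int_{E_1}^{E_2}\rho(E)\,\frac{dE}{E},\qquad
\rho(E)=\int\frac{E^2\,d\mu(x)}{x^2+E^2}.
\]
The function $\rho$ is increasing. Comparing $E$ with
$Ee^{\pm\epsilon\Gamma}$ and then letting $\epsilon\to0$, we get
$\rho\simeq\sigma^2/\Gamma^2$. Pointwise bounds on the integrand give
\[
\rho(Ee^{-\epsilon\Gamma})-2e^{-2\epsilon\Gamma}\rho(E)\le2\mathcal N(E)
\le(1+e^{-2\epsilon\Gamma})\,\rho(Ee^{\epsilon\Gamma}),
\]
and Eq.~(\ref{idos}) follows as $\epsilon\to0$.

Equations (\ref{ells}), (\ref{gamma0}) and (\ref{idos}) now yield
\begin{equation}
\ell_s\simeq\frac2\pi\Ncr,\qquad s\simeq\frac{2N}{\pi\ell_s},\qquad
\kappa\simeq\frac{\pi}{2\Gamma}.
\end{equation}
With Eq.~(\ref{third}), this proves (C). By (A), the shape of the
distribution depends asymptotically on $N/\ell_s$ alone. It is
half-Gaussian for $N\ll\ell_s$ and Gaussian for $N\gg\ell_s$. This
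establishes the interpretation of $\ell_s$ proposed in
Ref.~\cite{cheraghchi}. The relation $1/\tau\propto\lambda/\Ncr$ suggested
there also holds, with coefficient $3$ for our definition of $\Ncr$.

The power laws fitted in that work are not the asymptotic ones. The
exponent $0.815$ of $\kappa$ is replaced by $1$, and the prefactor $1.64$
by $6/\pi\approx1.91$. The fits were made at $\Gamma\lesssim13$, where
corrections to the limit may be appreciable. Similarly, the fitted law
$\gamma_0\propto E^{0.18}$ matches the local slope $1/\Gamma$ of
Eq.~(\ref{gamma0}) near $\Gamma=5.6$.

Under the condition of (B), the violation of SPS extends to every order:
\begin{equation}
\frac{\Cum_n[X]}{\av X}\simeq
\Lambda_n\Big(\frac{\pi}{2\kappa}\Big)^{n-1}\qquad(s\to\infty).
\end{equation}
So $\kappa$ controls all cumulants, with coefficients that do not depend
on the distribution of the hoppings.

Two other points in the literature are settled by (A). First, the ratio
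$N\sigma_\gamma^2/\sigma^2\simeq s^{-1}\Var L_s$, given by Eqs.~(\ref{m1})
and (\ref{m2}), tends to $1-2/\pi$ as $s\to0$ and to $1/3$ as
$s\to\infty$. In Ref.~\cite{rt} the difference between these numbers was
attributed to the approximation used. Both are exact, and they belong to
opposite orders of the limits $E\to0$ and $N\to\infty$. Second, a Nakagami
variable is the square root of a gamma variable, and for it
$\Cum_1\Cum_3/\Cum_2^2\to1$ as the relative width tends to zero. For
$L_s$, Eq.~(\ref{numbers}) gives the limit $6/5$. The Nakagami form of
Ref.~\cite{kkb} is therefore an approximation and not the exact scaling
law.

\section{Conclusion}\label{concl}

Near the band center of a chain with off-diagonal disorder,
$-\ln T/2\Gamma$ is asymptotically distributed as Brownian local time on a
circle at time $2N/\pi\ell_s$. This law joins the chiral and localized
regions, and it holds for independent hoppings of any distribution with a
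finite variance of $\ln t$. In the localized region it gives
$1/\tau\simeq6\kappa/\pi$. With an exponential moment of $\ln t$, all
cumulants follow from the equation
$\sqrt{2\Lambda}\tanh\sqrt{\Lambda/2}=q$.

The results are limit theorems for $\Gamma\to\infty$. They do not give the
rate of convergence, and they do not describe the region
$\kappa\gtrsim1$, where SPS is expected to return.

\begin{thebibliography}{99}
\bibitem{abrahams} E. Abrahams, P. W. Anderson, D. C. Licciardello, and
T. V. Ramakrishnan, Phys. Rev. Lett. \textbf{42}, 673 (1979).
\bibitem{anderson} P. W. Anderson, D. J. Thouless, E. Abrahams, and
D. S. Fisher, Phys. Rev. B \textbf{22}, 3519 (1980).
\bibitem{deych} L. I. Deych, A. A. Lisyansky, and B. L. Altshuler,
Phys. Rev. Lett. \textbf{84}, 2678 (2000).
\bibitem{deych2} L. I. Deych, M. V. Erementchouk, A. A. Lisyansky, and
B. L. Altshuler, Phys. Rev. Lett. \textbf{91}, 096601 (2003).
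\bibitem{steiner} M. Steiner, Y. Chen, M. Fabrizio, and A. O. Gogolin,
arXiv:cond-mat/9806220.
\bibitem{cheraghchi} H. Cheraghchi, \emph{Scaling properties of
one-dimensional off-diagonal disorder}, arXiv:cond-mat/0603294.
\bibitem{dyson} F. J. Dyson, Phys. Rev. \textbf{92}, 1331 (1953).
\bibitem{eggarter} T. P. Eggarter and R. Riedinger, Phys. Rev. B
\textbf{18}, 569 (1978).
\bibitem{kv} M. Kotowski and B. Vir\'ag, Commun. Math. Phys.
\textbf{352}, 905 (2017).
\bibitem{dss} J. De Moor, C. Sadel, and H. Schulz-Baldes,
arXiv:2411.11063.
\bibitem{rt} K. Ramola and C. Texier, J. Stat. Phys. \textbf{157}, 497
(2014); arXiv:1402.6943.
\bibitem{cgg} F. Comets, G. Giacomin, and R. L. Greenblatt,
arXiv:1712.09373.
\bibitem{texier} C. Texier, J. Stat. Phys. \textbf{181}, 990 (2020).
\bibitem{ryu} S. Ryu, C. Mudry, and A. Furusaki, arXiv:cond-mat/0402073.
\bibitem{kkb} S. Kasturirangan, A. Kamenev, and F. J. Burnell,
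arXiv:2112.09748.
\bibitem{fisher} D. S. Fisher, P. Le Doussal, and C. Monthus,
Phys. Rev. E \textbf{64}, 066107 (2001).
\bibitem{cgh} O. Collin, G. Giacomin, and Y. Hu, arXiv:2305.12413.
\bibitem{collin} O. Collin, arXiv:2403.19626 and arXiv:2511.18912.
\bibitem{markovic} D. Markovic and H. Schulz-Baldes, arXiv:2609.28688.
\bibitem{dunlap} A. Dunlap, arXiv:1511.03633.
\bibitem{lm} R. M. {\L}ochowski and P. Mi{\l}o\'s, Stochastic Process.
Appl. \textbf{123}, 446 (2013).
\bibitem{milos} P. Mi{\l}o\'s, arXiv:1311.2415.
\bibitem{bolthausen} E. Bolthausen, Trans. Amer. Math. Soc.
\textbf{253}, 317 (1979).
\bibitem{kingman} J. F. C. Kingman, Biometrika \textbf{49}, 315 (1962).
\bibitem{bq} Y. Benoist and J.-F. Quint, Ann. Probab. \textbf{44}, 1308
(2016).
\bibitem{hall} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and
Its Application} (Academic Press, New York, 1980), Corollary 3.1 and the
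remarks following it.
\bibitem{bl} P. Bougerol and J. Lacroix, \emph{Products of Random Matrices
with Applications to Schr\"odinger Operators} (Birkh\"auser, Boston, 1985).
\end{thebibliography}

\end{document}
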